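\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\G}{{\Gamma}}
\newcommand{\g}{{\gamma}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\MI}{{\mathcal{MI}^!_1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Period functions and critical values of real-analytic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The critical values of the L-function of a cusp form are, up to elementary factors, the coefficients of a single polynomial. The cocycle relations satisfied by that polynomial have strong arithmetic consequences, the best known being Manin's Periods Theorem. Throughout, $n\ge0$ is an even integer and $L^*$ denotes a completed L-function.
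\begin{prop}\label{Manin}\cite{M} Let $f_0$ be a normalised cuspidal Hecke eigenform of weight $n+2$ for $\G=\mathrm{SL}_2(\ZZ)$, with coefficient field $K_{f_0}$. There are $\omega^\pm\in\C$ such that, for $1\le j\le n+1$, the value $L^*_{f_0}(j)$ lies in $\omega^+K_{f_0}$ if $j$ is odd and in $\omega^-K_{f_0}$ if $j$ is even.
\end{prop}

Diamantis and Drewitt \cite{DD} took up this theory for the real-analytic modular forms of Brown \cite{BrI,BrIII}. They attached an L-function to each element of Brown's space $\M^!_{r,s}$. Adapting constructions of Lewis--Zagier \cite{LZ} and M\"uhlenbruch \cite{MTh}, they also attached a polynomial period function $P(\zeta)$ to each modular iterated integral $F$ of length one. Such an $F$ is a sum $F_0+\dots+F_{\min(r,s)}$ of eigenfunctions of the Laplacian.

Their Th.~1.4 asserts that, if $r\equiv s \bmod 4$, the truncation $P'$ of $P$ obtained by omitting constant and leading terms satisfies
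\begin{equation}\label{old}
P'(\zeta)=\sum_{k}\sum_{l=1}^{r+s-2k-1}a_{k,l}L^*_{F_k}(k+l)\zeta^l
\end{equation}
with constants $a_{k,l}\in\Q(i)$. Their Th.~1.5 extends Prop.~\ref{Manin} to weakly holomorphic forms for $2\le j\le n$, and they report numerical evidence that it fails at $j=1$ and $j=n+1$. (We refer throughout to the arXiv version of July 2019.)

\medskip

In this paper we obtain both theorems in their full range. The first needs a correction as well: \eqref{old} is false in general, and the L-function of $\partial F_k$, where $\partial$ is the raising operator, has to enter. Define the Krawtchouk numbers $\K_l(a,b)$ by
$$(1-u)^a(1+u)^b=\sum_{l\ge0}\K_l(a,b)u^l.$$

\begin{thm}\label{A} Let $r,s\ge0$ be any integers of the same parity and let $F$ be a modular iterated integral of length one and weights $(r,s)$. Its whole period function is
\begin{multline*}
P(\zeta)=\sum_{k=0}^{\min(r,s)}\sum_{l=0}^{r+s-2k}i^{1-l}\Big[\K_l(r-k,s-k)L^*_{\partial F_k}(w)\\
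-(s-k)\K_l(r-k+1,s-k-1)L^*_{F_k}(w)\Big]_{w=k+l}\zeta^l,
\end{multline*}
each bracket being holomorphic at $w=k+l$.
\end{thm}

We next determine exactly what $L^*_F$ alone has to do with the period function. On replacing $F_k$ by $y^kF_k$, it is enough to consider
$$\cH_{r,s}=\{F\in\M^!_{r,s}:\ \Delta F=-nF\},\qquad r,s\ge0,\quad n=r+s.$$
We write $P_F$ for the period function of such an $F$, and $W_n$ for the classical space of period polynomials of degree $\le n$.

\begin{defn} A number $l$ is \emph{critical for $(r,s)$} if $l\in\{0,\dots,n\}$ and $\K_l(r,s)=0$.
\end{defn}
For instance, the critical numbers for $(r,r)$ are the odd integers between $0$ and $n$.

\begin{thm}\label{B} Let $n=r+s\ge2$.

1. If $l$ is critical, the coefficient of $\zeta^l$ in $P_F$ is a fixed non-zero multiple of $L_F^*(l)$ for all $F\in\cH_{r,s}$.

2. Let $E\subset\C$ be a finite set of non-critical numbers, no two distinct elements of which have sum $n$. If $r\not\equiv s\bmod4$, assume $n/2\notin E$. For any $P\in W_n$ and any $(b_w)\in\C^E$ there is an $F\in\cH_{r,s}$ without constant term such that $P_F=P$ and $L_F^*(w)=b_w$ for all $w\in E$.

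3. If $r=s$, each even $P\in W_n$ equals $P_F$ for some $F\in\cH_{r,r}$ without constant term whose L-function vanishes identically.
\end{thm}
The side conditions in part 2 are forced by the functional equation $L^*_F(w)=i^{r-s}L^*_F(n-w)$. Part 3, with $r=s=5$ and $P=\zeta^2(\zeta^2-1)^3\in W_{10}$, contradicts \eqref{old} for every choice of the $a_{k,l}$. The phenomenon is familiar from odd Maass cusp forms, whose period functions come from the normal derivative along the imaginary axis \cite{LZ}.

\medskip

We now turn to Manin's theorem. Let $M^!_k(N)$ be the space of weakly holomorphic forms of weight $k$ for $\G_0(N)$, and $S_k^!(N)$ the subspace of those with zero constant term at every cusp. We omit $N$ if it is $1$, write $f=\sum a_f(m)q^m$, and set $D=q\,d/dq$. Let $f_0$ be a normalised newform of weight $n+2\ge4$ for $\G_0(N)$, with eigenvalues $\lambda_p$. We say that $f\in S^!_{n+2}(N)$ \emph{belongs to} $f_0$ if
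$$f|T_p-\lambda_pf\in D^{n+1}M^!_{-n}(N)\qquad\text{for all primes }p\nmid N.$$
The \emph{class} of $f$ is its class modulo $D^{n+1}M^!_{-n}(N)$.

\begin{thm}\label{C} Let $N=1$, let $f$ belong to $f_0$, and set
$$\kappa(f)=-\frac{2(n+2)}{B_{n+2}}\sum_{m>0}\frac{\sigma_{n+1}(m)}{m^{n+1}}a_f(-m),$$
where $B_{n+2}$ is the Bernoulli number. There are $\rho^\pm(f)\in\C$, depending only on the class of $f$, such that for all $1\le j\le n+1$,
$$L_f^*(j)=\rho^\pm(f)L^*_{f_0}(j)+\frac{n!\,\kappa(f)}{(2\pi)^{n+1}}\left(i^n\delta_{j,1}-\delta_{j,n+1}\right).$$
The sign is $+$ for odd $j$ and $-$ for even $j$.
\end{thm}
Thus the ratios of the inner critical values are those of $f_0$ itself, and the defect at the two ends is read off from the principal part. For example, every $f=q^{-1}+O(q)$ in $S^!_{12}$ satisfies
$$691\,L_f^*(1)=1620\,L_f^*(3)-65520\cdot\frac{10!}{(2\pi)^{11}}.$$
Th.~\ref{levelN} is a version for all levels, and Cor.~\ref{ManinRA} is a version for real-analytic forms. The defect is genuine:

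\begin{thm}\label{D} 1. Let $f_0$ be any eigenform of level one and $K$ any subfield of $\C$ containing $K_{f_0}$. There is an $f$ belonging to $f_0$, with non-zero class and coefficients in $K$, such that $L_f^*(1)\notin K L_f^*(j)$ for every odd $j$ with $3\le j\le n-1$.

2. Let $f_0$ be a newform with complex multiplication of weight $n+2\ge8$ for $\G_0(N)$. Let $f$ belong to $f_0$ and have non-zero class and algebraic coefficients. The $\Qb$-span of the odd critical values of $f$ has dimension $1$ if the two defects $\kappa_0(f),\kappa_\infty(f)$ of Th.~\ref{levelN} vanish, and dimension $2$ otherwise. In the second case the span of all the critical values has dimension $3$, unless the class of $f$ lies on one of two fixed lines.
\end{thm}
We do not prove the exact criterion of part 2 in level one. It would imply the transcendence of $L(f_0,n+1)=\sum_m a_{f_0}(m)m^{-n-1}$; see Sect.~\ref{sect:one}.

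\medskip

Several of our tools are known. The families of Lemma~\ref{family} and the construction in Prop.~\ref{exist} are Brown's \cite{BrI,BrIII}. Recursions like Lemma~\ref{rec} were used for closed geodesics in \cite{AS}. The integral representation \eqref{Hurw} is from \cite{BFI,DR}. Period polynomials of weakly holomorphic forms are developed in \cite{BGKO,BFK}. The case $\kappa(f)=0$ of Th.~\ref{C} is close to the Hecke theory modulo $D^{n+1}S^!_{-n}$ in \cite{BGKO,CK}, and $\kappa(f)$ is a multiple of Guerzhoy's pairing \cite{G} of $f$ with the Eisenstein series.

\section{Real-analytic modular forms}
Put $z=x+iy\in\HH$, $q=e^{2\pi iz}$, $S=\sm0{-1}10$, $T=\sm1101$ and $U=TS$. For $r\equiv s\bmod2$, the space $\M^!_{r,s}$ consists of the real-analytic $F:\HH\to\C$ with $F(\g z)=(cz+d)^r(c\bar z+d)^sF(z)$ for all $\g=\sm abcd\in\G$ and with an expansion
$$F(z)=\sum_{|j|\le M}y^j\sum_{m,m'\ge-M}a^{(j)}_{m,m'}q^m\bar q^{m'}.$$
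We write $\tilde F$, $F^0$, $\mathring F$ for the sums of the terms with $m+m'$ positive, zero and negative respectively. The operators
$$\partial=2iy\frac{\partial}{\partial z}+r,\qquad\bar\partial=-2iy\frac{\partial}{\partial\bar z}+s$$
shift the weights by $(1,-1)$ and $(-1,1)$. They commute with multiplication by $y\in\M^!_{-1,-1}$. The Laplacian is $\Delta=-\bar\partial\partial+r(s-1)=-\partial\bar\partial+s(r-1)$.

\subsection{Modular iterated integrals of length one}
These form the largest subspace $\MI$ of $\bigoplus_{r,s\ge0}\M^!_{r,s}$ with
$$\partial\MI\subset\MI+M^![y^{\pm}],\qquad\bar\partial\MI\subset\MI+\overline{M^!}[y^{\pm}],$$
where $M^!=\bigoplus_kM^!_k$. By Prop.~5.8 of \cite{BrIII}, an element of weights $(r,s)$ is uniquely a sum $\sum_{k=0}^{\min(r,s)}F_k$ with $\Delta F_k=(k-1)(r+s-k)F_k$. The last equation says that
\begin{equation}\label{shift}y^kF_k\in\cH_{r-k,s-k}.\end{equation}

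\subsection{Eigenforms for the Laplacian}
From now on $n=r+s$, and a pair of indices $(a,b)$ runs over the non-negative integers with $a+b=n$.

\begin{lem}\label{family} Each $F\in\cH_{r,s}$ is the member $F_{r,s}$ of a unique family $F_{a,b}\in\M^!_{a,b}$ for which there are $f,g\in M^!_{n+2}$ with
\begin{equation}\label{system}
\begin{aligned}
\partial F_{a,b}&=(a+1)F_{a+1,b-1}\quad(b\ge1),&\qquad\partial F_{n,0}&=yf(z),\\
\bar\partial F_{a,b}&=(b+1)F_{a-1,b+1}\quad(a\ge1),&\bar\partial F_{0,n}&=yg(-\bar z).
\end{aligned}
\end{equation}
Conversely, any such family has $F_{a,b}\in\cH_{a,b}\cap\MI$. There are $\alpha,\beta\in\C$ such that
\begin{equation}\label{const}
F^0_{a,b}=(-1)^a\binom na\alpha y^{-n}+\beta y,\qquad a_f(0)=a_g(0)=(n+1)\beta.
\end{equation}
\end{lem}
\begin{proof} The space $\cH_{a,b}$ is defined by either of the equations $\bar\partial\partial G=(a+1)bG$ and $\partial\bar\partial G=a(b+1)G$. For $b\ge1$, the map $\partial/(a+1)$ is therefore an isomorphism $\cH_{a,b}\to\cH_{a+1,b-1}$ with inverse $\bar\partial/b$. This defines the family. The form $y^{-1}\partial F_{n,0}$ has weights $(n+2,0)$ and is killed by $\bar\partial$, so it is holomorphic. In the same way $y^{-1}\bar\partial F_{0,n}$ is antiholomorphic. The converse follows at once from the definitions.

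By Lemma 4.3 of \cite{BrIII}, each non-constant term of $F_{a,b}$ involves only one of $q,\bar q$, and $F_{a,b}^0$ is a combination of $y^{-n}$ and $y$. Since $\partial y^j=(j+a)y^j$ and $\bar\partial y^j=(j+b)y^j$ in weights $(a,b)$, the system \eqref{system} gives \eqref{const}.
\end{proof}
We call $f$ and $g$ the \emph{shadows} of $F$.

For a variable $\zeta$, put $X=\zeta-z$ and $Y=\zeta-\bar z$. Using $Y-X=2iy$ we find, for any smooth $G$ and with the operators of weights $(a,b)$,
\begin{multline}\label{dG}
2iy\,d(GX^aY^b)=\left(\partial G\,X^aY^b-aGX^{a-1}Y^{b+1}\right)dz\\-\left(\bar\partial G\,X^aY^b-bGX^{a+1}Y^{b-1}\right)d\bar z.
\end{multline}

\section{L-functions}
\subsection{L-functions in $\M^!$}
Let $F\in\M^!_{r,s}$ and write $F^0(it)=\sum_je_jt^j$. Following \cite{DD}, set
$$I_F(w)=\int_1^\infty\tilde F(it)t^{w-1}dt+\int_1^{-\infty}\mathring F(it)t^{w-1}dt-\sum_j\frac{e_j}{w+j},$$
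$$L_F^*(w)=I_F(w)+i^{r-s}I_F(r+s-w).$$
Here $\mathring F(it)$ is continued meromorphically in $t$ and the second path passes below $0$. This is the definition of \cite{DD} through the principal branch of the incomplete Gamma function.

For $f\in M^!_{n+2}(N)$, the function $(f|S)(z)=z^{-n-2}f(-1/z)$ has an expansion in $q^{1/N}$. We set $L^*_f(w)=I_f(w)+i^{n+2}I_{f|S}(n+2-w)$, which is the usual Mellin transform when $f$ is a cusp form, and
\begin{equation}\label{Pf}
P_f(\zeta)=\sum_{j=1}^{n+1}\binom n{j-1}i^{-j}L_f^*(j)\zeta^{n+1-j}.
\end{equation}
For $N=1$ the functional equation turns this into
\begin{equation}\label{Pf1}
P_f(\zeta)=\sum_{l=0}^n\binom nli^{l+1}L^*_f(l+1)\zeta^l.
\end{equation}

\begin{lem}\label{rec} For $F\in\M^!_{r,s}$ we have $L^*_{yF}(w)=L_F^*(w+1)$ and
$$L^*_{\partial F}(w)+L^*_{\bar\partial F}(w)=(r+s-2w)L_F^*(w).$$
\end{lem}
\begin{proof} The first identity is clear. Since $\partial F+\bar\partial F=2y\,\partial F/\partial y+(r+s)F$, integration by parts gives
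$$I_{\partial F}(w)+I_{\bar\partial F}(w)=(r+s-2w)I_F(w)-2F(i).$$
The sign in the definitions of $L^*_{\partial F}$ and $L^*_{\bar\partial F}$ is $-i^{r-s}$. So the second identity holds up to the term $-2(1-i^{r-s})F(i)$, which vanishes because $S$ fixes $i$.
\end{proof}

\subsection{L-functions in $\cH_{r,s}$}
We need the following classical identities (\cite{MS}, Ch.~5, \S7), valid for $0\le l\le n$:
\begin{gather}
\K_{n-l}(a,b)=(-1)^a\K_l(a,b),\qquad\binom nl\K_a(l,n-l)=\binom na\K_l(a,b),\label{K1}\\
\sum_{l=0}^n\K_r(l,n-l)\K_l(a,b)=2^n\delta_{r,a},\label{K2}\\
(n-2l)\K_l(a,b)=b\,\K_l(a+1,b-1)+a\,\K_l(a-1,b+1).\label{K3}
\end{gather}
The polynomials $\phi_a(w)=\K_a(w,n-w)$ satisfy $\phi_{-1}=0$, $\phi_0=1$ and
\begin{equation}\label{K4}(n-2w)\phi_a=(a+1)\phi_{a+1}+(n-a+1)\phi_{a-1}.\end{equation}

\begin{prop}\label{factor} Let $n\ge2$ and let $F\in\cH_{r,s}$ have shadows $f,g$. Then
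\begin{equation}\label{fac}
L_F^*(w)=\frac1{2^{n+1}}\binom nr\sum_{l=0}^n\K_l(r,s)\,\frac{(-1)^lL_f^*(w+1)+L_g^*(w+1)}{l-w},
\end{equation}
and, with $\alpha$ as in \eqref{const},
\begin{equation}\label{match}P_f(\zeta)+P_g(-\zeta)=(2i)^{n+1}\alpha\,(\zeta^n-1).\end{equation}
\end{prop}
\begin{proof} Put $x_a=L^*_{F_{a,b}}(w)$ and $x_{-1}=x_{n+1}=0$. By Lemma~\ref{rec} and \eqref{system},
\begin{equation}\label{tri}
(n-2w)x_a=(a+1)x_{a+1}+(b+1)x_{a-1}+\delta_{a,n}L_f^*(w+1)+\delta_{a,0}L_g^*(w+1).
\end{equation}
Multiply by $\K_l(a,b)$ and sum over $a$. Since $\K_l(n,0)=(-1)^l\binom nl$ and $\K_l(0,n)=\binom nl$, \eqref{K3} gives
\begin{equation}\label{diag}
2(l-w)\sum_a\K_l(a,b)x_a=\binom nl\left((-1)^lL_f^*(w+1)+L_g^*(w+1)\right).
\end{equation}
Solving for $x_r$ with \eqref{K2} and \eqref{K1}, we obtain \eqref{fac}.

By \eqref{const}, $x_a$ has poles at most at $w=-1,0,n,n+1$, and its residue at $0$ is $i^n\binom na\alpha$. Let $w\to l$ in \eqref{diag}. We find $L_f^*(l+1)+(-1)^lL_g^*(l+1)=0$ for $0<l<n$, and $L_f^*(1)+L_g^*(1)=-2^{n+1}i^n\alpha$. By the functional equation, the leading coefficient in \eqref{Pf1} is minus the constant one. This proves \eqref{match}.
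\end{proof}
In particular, at a non-critical integer $0<l<n$ the value $L_F^*(l)$ involves the \emph{derivatives} of $L_f^*$ and $L_g^*$ at $l+1$.

\begin{lem}\label{common} If $\phi_r(w)=\phi_s(w)=0$, then $w$ is critical for $(r,s)$.
\end{lem}
\begin{proof} Necessarily $r,s\ge1$. Also $\phi_{s-1}(w)\ne0$, since otherwise \eqref{K4} would give $\phi_0(w)=0$. Put $x_a=\phi_a(w)$ for $a\le r$ and $x_a=c\,\phi_{n-a}(w)$ for $a\ge r$. By \eqref{K4}, these numbers satisfy the homogeneous version of \eqref{tri} for $a\ne r$. As $\phi_{s-1}(w)\neq0$, we can choose $c$ so that it holds for $a=r$ too.

The derivation of \eqref{diag} now gives $(l-w)\sum_a\K_l(a,b)x_a=0$ for all $l$. Since $x_0=1$, \eqref{K2} forces $w\in\{0,\dots,n\}$. Then $\K_w(r,s)=0$ by \eqref{K1}.
\end{proof}

\subsection{L-functions in negative weight}
The L-values of weakly holomorphic forms of negative weight satisfy no universal linear relation other than the functional equation.

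\begin{prop}\label{indep} Let $n\ge2$ and let $E\subset\C$ be a finite set, no two distinct elements of which have sum $n$. If $4\nmid n$, assume $n/2\notin E$. Then $h\mapsto(L_h^*(w-n))_{w\in E}$ maps $S^!_{-n}$ onto $\C^E$.
\end{prop}
\begin{proof} Let $Z(\sigma,z)$ be the analytic continuation of $\sum_{m\ge0}\left((z+m)^{-\sigma}-(1+m)^{-\sigma}\right)$. This difference of Hurwitz zeta functions is entire in $\sigma$ and holomorphic for $z\notin(-\infty,0]$. It satisfies $Z(\sigma,z)-Z(\sigma,z+1)=z^{-\sigma}$. For $h\in S^!_{-n}$,
\begin{equation}\label{Hurw}I_h(w)=i^{-w}\int_i^{i+1}h(z)Z(1-w,z)\,dz.\end{equation}
Indeed, for $\Re w<0$ we may put $z=it$ and move both paths in $I_h$ to the half-line $i+[0,\infty)$. We cut it into unit intervals and use $\int_i^{i+1}h\,dz=0$. Both sides of \eqref{Hurw} are entire, so it holds for all $w$.

Suppose that $\sum_{w\in E}c_wL_h^*(w-n)=0$ for all $h\in S^!_{-n}$. We must show that all $c_w$ vanish. Put
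$$\psi(z)=\sum_{w\in E}c_w\left(i^{n-w}z^{w-n-1}+i^{n+w}z^{-w-1}\right),$$
and let $\Psi$ arise from $\psi$ on replacing each $z^{-\sigma}$ by $Z(\sigma,z)$. Then $\Psi(z)-\Psi(z+1)=\psi(z)$, and $\int_i^{i+1}h\Psi\,dz=0$ on $S^!_{-n}$ by \eqref{Hurw}. Since $a_h(0)=\int_i^{i+1}h\,dz$, we can add a constant to $\Psi$ so that the integral vanishes on all of $M^!_{-n}$.

The matrix $U$ fixes $\varrho=e^{\pi i/3}$ and sends $i$ to $i+1$. Integrating along the arc of the unit circle from $i$ to $\varrho$ and back along its image under $U$, we get
$$\int_i^\varrho h(z)\left(\Psi(z)-z^{-n-2}\Psi(1-1/z)\right)dz=0\qquad(h\in M^!_{-n}).$$
We may multiply a fixed $h\ne0$ by any polynomial in the modular invariant, which maps this arc homeomorphically onto $[0,1728]$. By the Weierstrass approximation theorem,
$$\Psi(z)=z^{-n-2}\Psi(1-1/z)$$
on the arc, and hence on $\HH$. So $\Psi|_\HH$ extends holomorphically to a neighbourhood of $-1$. The identity
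$$\psi(z)=\Psi(z-1)-\psi(z-1)-\Psi(z+1)$$
then shows that $\psi|_\HH$ extends holomorphically to a neighbourhood of $0$.

A polynomial in $z\,d/dz$ isolates any one power occurring in $\psi$, so all exponents that occur are non-negative integers. Different elements of $E$ contribute different exponents. The two exponents contributed by $w$ coincide only for $w=n/2$, when the total coefficient is $2i^{n/2}c_w$. Their sum is $-n-2<0$, and therefore $c_w=0$.
\end{proof}

\section{Eichler integrals}
In this section $n\ge2$. For $\g=\sm abcd\in\mathrm{GL}_2^+(\Q)$, we use in weights $-n$ and $n+2$ the actions
$$(v|\g)(\zeta)=(c\zeta+d)^nv(\g\zeta),\qquad(f|\g)(z)=(\det\g)^{n+1}(cz+d)^{-n-2}f(\g z).$$
Bol's identity reads $D^{n+1}(v|\g)=(D^{n+1}v)|\g$. Put $C_n=n!/(2\pi i)^{n+1}$. If $f$ is a series in rational powers of $q$ without constant term, set
\begin{equation}\label{vf}
v_f(\zeta)=\sum_{m\neq0}a_f(m)\int_\zeta^{\mathrm{sgn}(m)i\infty}e^{2\pi imz}(\zeta-z)^ndz=-C_n\sum_{m\ne0}\frac{a_f(m)}{m^{n+1}}e^{2\pi im\zeta}.
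\end{equation}
For upper triangular $\g$ we have $v_{f|\g}=v_f|\g$. Hence, for $f\in S^!_{n+2}(N)$ and a cusp $\mathfrak a=\g\infty$, the function $v_{f,\mathfrak a}=v_{f|\g}|\g^{-1}$ does not depend on the choice of $\g$. As $D^{n+1}v_{f,\mathfrak a}=-C_nf$, the difference
$$\Phi_f(\mathfrak a,\mathfrak b)=v_{f,\mathfrak b}-v_{f,\mathfrak a}$$
is a polynomial of degree $\le n$. For a cusp form it is $\int_{\mathfrak a}^{\mathfrak b}f(z)(\zeta-z)^ndz$. With $(\Phi|\g)(\mathfrak a,\mathfrak b)=\Phi(\g\mathfrak a,\g\mathfrak b)|\g$, the definition gives
\begin{equation}\label{equiv}\Phi_{f|\g}=\Phi_f|\g\qquad(\g\in\mathrm{GL}_2^+(\Q)).\end{equation}

Thus $\Phi_f$ is a \emph{modular symbol} of level $N$: it is $\G_0(N)$-invariant and satisfies $\Phi(\mathfrak a,\mathfrak b)+\Phi(\mathfrak b,\mathfrak c)=\Phi(\mathfrak a,\mathfrak c)$. A \emph{boundary symbol} is one of the form $R(\mathfrak b)-R(\mathfrak a)$, where the $R(\mathfrak a)$ are polynomials of degree $\le n$ with $R(\g\mathfrak a)|\g=R(\mathfrak a)$ for $\g\in\G_0(N)$.

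\begin{lem}\label{symb} Let $f\in S^!_{n+2}(N)$.

1. We have $\Phi_f(\infty,0)=P_f$.

2. The symbol $\Phi_f$ is a boundary symbol if and only if $f=D^{n+1}h$ for some $h\in M^!_{-n}(N)$. In that case $P_f=C_n\left(a_{h|S}(0)\zeta^n-a_h(0)\right)$.
\end{lem}
\begin{proof} Splitting the integrals in \eqref{vf} at $i$, we get $v_f=\int_\zeta^if(z)(\zeta-z)^ndz+Q_f$, with $Q_f=\sum_l\binom nli^{1-l}I_f(l+1)\zeta^{n-l}$. The integrals up to $i$ cancel in $v_{f|S}|S^{-1}-v_f$. What remains is $Q_{f|S}|S-Q_f$, and this is \eqref{Pf}.

If $f=D^{n+1}h$, then $R(\mathfrak a)=v_{f,\mathfrak a}+C_nh$ equals $C_na_{h|\g}(0)\,(1|\g^{-1})$ for $\mathfrak a=\g\infty$, $\g\in\G$. So $\Phi_f$ is a boundary symbol and $P_f$ has the stated form.

Conversely, let $\Phi_f$ be the boundary symbol given by $R$. Then $u=v_{f,\mathfrak a}-R(\mathfrak a)$ is independent of $\mathfrak a$ and is $\G_0(N)$-invariant. For $\g\in\G$, the difference $u|\g-v_{f|\g}$ is a periodic polynomial, hence constant. Therefore $u\in M^!_{-n}(N)$, and $D^{n+1}u=-C_nf$.
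\end{proof}

For $N=1$, the polynomial $P_f=v_f|(S-1)$ lies in
$$W_n=\{P\in\C[\zeta]:\ \deg P\le n,\quad P|(1+S)=P|(1+U+U^2)=0\}.$$
This space is stable under $\zeta\mapsto-\zeta$ (see \cite{KZ}). By Th.~1.2 of \cite{BGKO}, the map $f\mapsto P_f$ from $S^!_{n+2}$ to $W_n$ is surjective.

\begin{prop}\label{exist} Let $f,g\in S^!_{n+2}$ satisfy $P_f(\zeta)+P_g(-\zeta)=0$. Then they are the shadows of an $F\in\cH_{r,s}$ without constant term.
\end{prop}
\begin{proof} Put
$$V_f(z,\zeta)=-\sum_{l=0}^n\frac{n!}{(n-l)!}(\zeta-z)^{n-l}\sum_{m\ne0}\frac{a_f(m)}{(2\pi im)^{l+1}}q^m.$$
Then $\partial V_f/\partial z=-fX^n$ and $V_f(\zeta,\zeta)=v_f(\zeta)$. So $\zeta^nV_f(Sz,S\zeta)-V_f(z,\zeta)$ is independent of $z$ and equals $P_f(\zeta)$. By the hypothesis,
$$\mathbf F(z,\zeta)=-\frac1{2i}\left(V_f(z,\zeta)+V_g(-\bar z,-\zeta)\right)$$
satisfies $\zeta^n\mathbf F(Sz,S\zeta)=\mathbf F(z,\zeta)$.

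Using $1=(Y-X)/2iy$, write $\mathbf F=\sum F_{a,b}(z)X^aY^b$. The $F_{a,b}$ are polynomials in $1/y$ whose coefficients are sums of a series in $q$ and a series in $\bar q$, without constant terms. Since $S\zeta-Sz=(\zeta-z)/\zeta z$, they lie in $\M^!_{a,b}$. Finally $2i\,d\mathbf F=fX^ndz-g(-\bar z)Y^nd\bar z$, and by \eqref{dG} this is the system \eqref{system}.
\end{proof}

\section{Period functions of modular iterated integrals of length one}
\subsection{Maass--Selberg forms}
For a smooth $G$, regarded as having weights $(r,s)$, set
$$\omega(G)=y^{-1}\left(\partial G\,X^rY^sdz+sGX^{r+1}Y^{s-1}d\bar z\right).$$
Let $F\in\cH_{r,s}$ have constant term $\alpha'y^{-n}+\beta y$. The period function of \cite{DD}, Sect.~5, is $P_F(\zeta)=\zeta^nv_F(-1/\zeta)-v_F(\zeta)$, where
$$v_F(\zeta)=\int_\zeta^{i\infty}\omega(\tilde F+\alpha'y^{-n})+\int_\zeta^0\omega(\beta y)+\int_\zeta^{-i\infty}\omega(\mathring F)\qquad(\zeta\in\HH).$$
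Each path runs from $\zeta$ to $i$ and then along $z=it$. In the last one, $t$ goes from $1$ to $-\infty$ as in the definition of $I_F$.

For a general element of $\MI$, the differential form attached to $F_k$ in Prop.~5.1 of \cite{DD} is $\omega(y^kF_k)$. Its period function is therefore
\begin{equation}\label{sumk}P=\sum_kP_{y^kF_k}.\end{equation}

\begin{lem}\label{MS} Put $\theta=2^{-n}\sum_{a>r}\binom na$. With the notation of Lemma~\ref{family},
\begin{equation}\label{exact}\omega(F)=f(z)X^ndz-2i\,d\sum_{a>r}F_{a,b}X^aY^b\end{equation}
and $v_F=v_{F_{n,0}}-(2i)^{n+1}\theta\alpha$.
\end{lem}
\begin{proof} By \eqref{system} and \eqref{dG}, for $a\ge1$,
$$\omega(F_{a,b})-\omega(F_{a-1,b+1})=2i\,d(F_{a,b}X^aY^b).$$
Since $\omega(F_{n,0})=fX^ndz$, summing over $a>r$ gives \eqref{exact}.

The system \eqref{system}, and hence \eqref{exact}, holds separately for the decaying parts, the growing parts, the terms in $y^{-n}$ and the terms in $y$. In each case the sum over $a>r$ vanishes at $z=\zeta$, because $X=0$ there. It also vanishes at the other end of the path, except for the terms in $y^{-n}$. For these it tends to
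$$\alpha\sum_{a>r}(-1)^a\binom na(-i)^ai^b=(2i)^n\theta\alpha.\qedhere$$
\end{proof}

\subsection{The coefficients of the period function}
By \eqref{shift}, \eqref{sumk} and Lemma~\ref{rec}, Th.~\ref{A} follows from the first formula of the next theorem.

\begin{thm}\label{main} For $F\in\cH_{r,s}$ and $0\le l\le n$, the function
$$\Lambda_l(w)=\K_l(r,s)L^*_{\partial F}(w)-s\,\K_l(r+1,s-1)L_F^*(w)$$
is holomorphic at $w=l$, and
$$P_F(\zeta)=\sum_{l=0}^ni^{1-l}\Lambda_l(l)\zeta^l.$$
If $n\ge2$ and $f,g$ are the shadows of $F$, then also
\begin{equation}\label{PFfg}P_F(\zeta)=(1-\theta)P_f(\zeta)-\theta P_g(-\zeta).\end{equation}
\end{thm}
\begin{proof} Write $v_F=\int_\zeta^i\omega(F)+Q(\zeta)$, where $Q$ collects the integrals starting at $i$. By \eqref{exact}, the substitution $(z,\zeta)\mapsto(Sz,S\zeta)$ multiplies $\omega(F)$ by $\zeta^{-n}$. Since $S$ fixes $i$, we get $P_F(\zeta)=\zeta^nQ(-1/\zeta)-Q(\zeta)$.

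On the line $z=it$,
$$\omega(G)=\sum_{l=0}^ni^{l+1}\zeta^{n-l}\Big(\K_l(r,s)\,\partial G(it)-s\,\K_l(r+1,s-1)G(it)\Big)t^{l-1}dt.$$
Put $\mu_l(w)=\K_l(r,s)I_{\partial F}(w)-s\,\K_l(r+1,s-1)I_F(w)$. Its only possible poles are $-1$ and $n$, the latter coming from $y^{-n}$. For $l=n$ and $G=y^{-n}$ the bracket above vanishes, because $\partial y^{-n}=-sy^{-n}$ and $\K_n(a,b)=(-1)^a$. Thus $\mu_l$ is holomorphic at $l$ for every $l$.

The integrals $\int_1^\infty t^{l-n-1}dt=-1/(l-n)$, for $l<n$, and $\int_1^0t^ldt=-1/(l+1)$ agree with the polar terms in the definition of $I_F$. Hence $Q=\sum_li^{l+1}\mu_l(l)\zeta^{n-l}$, and the coefficient of $\zeta^l$ in $P_F$ is
$$i^{1-l}\left(\mu_l(l)-i^n\mu_{n-l}(n-l)\right).$$
By \eqref{K1} and $(-1)^ri^n=i^{r-s}$,
$$i^n\mu_{n-l}(n-w)=i^{r-s}\Big(\K_l(r,s)I_{\partial F}(n-w)+s\,\K_l(r+1,s-1)I_F(n-w)\Big).$$
So $\mu_l(w)-i^n\mu_{n-l}(n-w)=\Lambda_l(w)$, which proves the first two assertions.

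Applied to $F_{n,0}$, they give $P_{F_{n,0}}=P_f$ by \eqref{Pf1}. By Lemma~\ref{MS}, $P_F=P_f-(2i)^{n+1}\theta\alpha(\zeta^n-1)$. Now \eqref{match} yields \eqref{PFfg}.
\end{proof}

In the proof of Th.~5.3 of \cite{DD}, a $z$-derivative of a non-holomorphic function is integrated along the imaginary axis as if it were a total derivative. The $x$-derivative lost at that step accounts for the term $L^*_{\partial F}$ above.

\begin{proof}[Proof of Th.~\ref{B}] 1. If $l$ is critical, then $0<l<n$ and $r,s\ge1$. By Th.~\ref{main} the coefficient of $\zeta^l$ is $-i^{1-l}s\,\K_l(r+1,s-1)L_F^*(l)$. If $\K_l(r+1,s-1)$ vanished too, repeated use of \eqref{K3} would give $\K_l(0,n)=0$, which is false.

2. For a form without constant term, \eqref{match} and \eqref{PFfg} give
\begin{equation}\label{cusp}P_F(\zeta)=P_f(\zeta)=-P_g(-\zeta).\end{equation}
Choose $f,g\in S^!_{n+2}$ with $P_f(\zeta)=P(\zeta)=-P_g(-\zeta)$. Prop.~\ref{exist} gives a form without constant term whose period function is $P$. By linearity we may therefore assume $P=0$.

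Let $h_1,h_2\in S^!_{-n}$. The form $y^{-n}h_1(z)\in\cH_{0,n}$ has second shadow $0$, and $y^{-n}h_2(-\bar z)\in\cH_{n,0}$ has first shadow $0$. Let $F$ be the sum of the members of weights $(r,s)$ of their two families. Then $F$ has no constant term, and $P_F=0$ by \eqref{cusp} applied to each summand. Comparing \eqref{tri} with \eqref{K4}, starting from $a=0$ for the first family and from $a=n$ for the second, we find
$$L_F^*(w)=\phi_r(w)L^*_{h_1}(w-n)+\phi_s(w)L^*_{h_2}(w-n).$$
By Lemma~\ref{common}, $\phi_r$ and $\phi_s$ have no common zero in $E$. If $n/2\in E$, then $r\equiv s\bmod4$ by assumption, and $r$ is even by \eqref{K1}, so that $4\mid n$. Hence Prop.~\ref{indep} applies to $E$, and $h_1,h_2$ can be chosen to give the values $b_w$.

3. Choose $f\in S^!_{n+2}$ with $P_f=P$ and apply Prop.~\ref{exist} with $g=-f$. Then $P_F=P$ by \eqref{cusp}. In \eqref{fac}, the terms with even $l$ vanish because $g=-f$, and those with odd $l$ vanish because $\K_l(r,r)=0$.
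\end{proof}

\section{An application to algebraicity}
In this section $n\ge2$. For a modular symbol $\Phi$, put $(\iota\Phi)(\mathfrak a,\mathfrak b)(\zeta)=\Phi(-\mathfrak a,-\mathfrak b)(-\zeta)$ and $\Phi^\pm=\frac12(\Phi\pm\iota\Phi)$. Thus $\Phi_f^\pm(\infty,0)$ are the even and odd parts $P_f^\pm$ of $P_f$. For $p\nmid N$, the operator $T_p=\sm p001+\sum_{b=0}^{p-1}\sm1b0p$ acts on forms and on symbols. It commutes with $\iota$ and preserves boundary symbols. We use the following standard facts (see Ch.~5 of \cite{Be}).
\begin{enumerate}
\item[(a)] Each symbol of level $N$ is uniquely $\Phi_u^++\Phi_{u'}^-+\Phi_\partial$, with $u,u'$ cusp forms of weight $n+2$ for $\G_0(N)$ and $\Phi_\partial$ a boundary symbol.
\item[(b)] A symbol $\Phi$ is a boundary symbol if and only if the cocycle $\g\mapsto\Phi(\infty,\g^{-1}\infty)$ on $\G_0(N)$ is a coboundary.
\item[(c)] If $p\equiv1\bmod N$, then $T_p$ acts on boundary symbols as $1+p^{n+1}$.
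\end{enumerate}

The space $M^!_{-n}(N)$ has a basis with rational coefficients. Hence, if we fix a $\Qb$-linear projection $\mathrm{pr}:\C\to\Qb$ and apply it to Fourier coefficients, it preserves $M^!_{-n}(N)$. It also commutes with $D$.

\subsection{The periods theorem}
The following proof adapts the Manin--Drinfeld argument.

\begin{thm}\label{levelN} Let $f_0$ be a normalised newform of weight $n+2$ for $\G_0(N)$. A form $f\in S^!_{n+2}(N)$ belongs to $f_0$ if and only if
\begin{equation}\label{dec}\Phi_f=\rho^+(f)\Phi^+_{f_0}+\rho^-(f)\Phi^-_{f_0}+\Phi_\partial\end{equation}
with $\rho^\pm(f)\in\C$ and a boundary symbol $\Phi_\partial$. The pair $\rho^\pm(f)$ depends only on the class of $f$ and determines it.

In that case, fix a prime $p\equiv1\bmod N$ and define $h\in M^!_{-n}(N)$ by
\begin{equation}\label{defh}f|T_p-\lambda_pf=(1+p^{n+1}-\lambda_p)D^{n+1}h.\end{equation}
Then $\Phi_\partial=\Phi_{D^{n+1}h}$. The numbers $\kappa_\infty(f)=a_h(0)$ and $\kappa_0(f)=a_{h|S}(0)$ are independent of $p$, and they are algebraic if $f$ has algebraic coefficients. For $1\le j\le n+1$ and $\pm=(-1)^{j+1}$,
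\begin{equation}\label{LN}
L_f^*(j)=\rho^\pm(f)L^*_{f_0}(j)+\frac{n!}{(2\pi)^{n+1}}\left(i^n\kappa_0(f)\delta_{j,1}-\kappa_\infty(f)\delta_{j,n+1}\right).
\end{equation}
\end{thm}
\begin{proof} Decompose $\Phi_f$ as in (a). By \eqref{equiv} and Lemma~\ref{symb}, $f$ belongs to $f_0$ exactly when $\Phi_f|(T_p-\lambda_p)$ is a boundary symbol for all $p\nmid N$. This means that $u$ and $u'$ have eigenvalues $\lambda_p$ or, by multiplicity one, that they are multiples of $f_0$. The assertion about classes also follows from Lemma~\ref{symb}.

We have $|\lambda_p|<1+p^{n+1}$, and $D^{n+1}$ is injective on $M^!_{-n}(N)$, so $h$ is well defined. Applying $T_p-\lambda_p$ to \eqref{dec} and using (c), we get $\Phi_\partial=\Phi_{D^{n+1}h}$. Evaluation at $(\infty,0)$ now gives, by Lemma~\ref{symb},
\begin{equation}\label{Pdec}
P_f=\rho^+(f)P^+_{f_0}+\rho^-(f)P^-_{f_0}+C_n\left(\kappa_0(f)\zeta^n-\kappa_\infty(f)\right).
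\end{equation}
This shows the independence of $p$, and by \eqref{Pf} it is equivalent to \eqref{LN}.

If $f$ has algebraic coefficients, then $D^{n+1}\mathrm{pr}(h)=D^{n+1}h$, so $h$ has algebraic coefficients. So has $h|S$, by the $q$-expansion principle.
\end{proof}

\subsection{Level one}\label{sect:one}
\begin{proof}[Proof of Th.~\ref{C}] Here $h|S=h$, so it remains to show that $a_h(0)=\kappa(f)$. The product of $h$ with the Eisenstein series $-B_{n+2}/(2n+4)+\sum_{m>0}\sigma_{n+1}(m)q^m$ lies in $M_2^!$. Its constant term vanishes by the residue theorem, and this says that
$$a_h(0)=\kappa(D^{n+1}h).$$
Next, $a_{f|T_p}(m)=a_f(pm)+p^{n+1}a_f(m/p)$, and
$$\sigma_{n+1}(pm)+p^{n+1}\sigma_{n+1}(m/p)=(1+p^{n+1})\sigma_{n+1}(m).$$
Together these give $\kappa(f|T_p)=(1+p^{n+1})\kappa(f)$. Applying $\kappa$ to \eqref{defh} completes the proof.
\end{proof}

The next statement applies, in particular, to the real-analytic cusp forms of \cite{BrIII}, whose first shadow is a multiple of an eigenform.

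\begin{cor}\label{ManinRA} Let $F\in\cH_{r,s}$ have shadows $f,g$, and suppose that $f$ belongs to $f_0$. Then so does $g$, and
$$P_F=\rho^+(f)P^+_{f_0}+\rho^-(f)P^-_{f_0}+C_n\big((1-\theta)\kappa(f)-\theta\kappa(g)\big)(\zeta^n-1).$$
Hence, with $\pm=(-1)^l$ and $\omega^\pm$ as in Prop.~\ref{Manin}, we have $\Lambda_l(l)\in\rho^\pm(f)\omega^\pm K_{f_0}$ for all $0<l<n$, and $L_F^*(l)\in\rho^\pm(f)\omega^\pm K_{f_0}$ for all critical $l$.
\end{cor}
\begin{proof} By \eqref{const}, $g\in S^!_{n+2}$. By \eqref{match} and \eqref{Pdec}, $P_g$ equals $-\rho^+(f)P^+_{f_0}+\rho^-(f)P^-_{f_0}$ up to a multiple of $\zeta^n-1$. A symbol of level one is determined by its value at $(\infty,0)$, and $\zeta^n-1$ is the value of a boundary symbol. By Th.~\ref{levelN}, $g$ belongs to $f_0$, with $\rho^\pm(g)=\mp\rho^\pm(f)$.

Now insert \eqref{Pdec}, for $f$ and for $g$, into \eqref{PFfg}. The last assertions follow from Th.~\ref{main}, \eqref{Pf1}, Prop.~\ref{Manin} and the proof of part 1 of Th.~\ref{B}.
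\end{proof}

\begin{proof}[Proof of Th.~\ref{D}, part 1] Since $L^*_{f_0}(1)\ne0$, all odd critical values of $f_0$ lie in $K_{f_0}L^*_{f_0}(1)$. Put
$$\Omega(f)=(2\pi)^{n+1}\rho^+(f)L^*_{f_0}(1).$$
By Th.~\ref{C},
\begin{equation}\label{Om}
(2\pi)^{n+1}L_f^*(1)=\Omega(f)+i^nn!\,\kappa(f),\qquad(2\pi)^{n+1}L_f^*(j)\in K\Omega(f)
\end{equation}
for odd $j$ with $3\le j\le n-1$.

The classes belonging to $f_0$ form a two-dimensional space defined over $K_{f_0}$ \cite{G,BH}. Let $f_0,f_1$ represent a basis, with coefficients in $K_{f_0}$. The $K$-linear map $\Omega$ on $Kf_0+Kf_1$ either takes a value outside $K$ or has a non-trivial kernel. In both cases there is a non-zero $f$ in this space with $\Omega(f)\notin K^\times$.

Some $h\in M^!_{-n}$ has $a_h(0)\ne0$: choose $u\in S^!_{n+2}$ with $P_u=\zeta^n-1$ and take $h=v_u-1$. Hence such an $h$ exists with rational coefficients. Adding $D^{n+1}h$ to $f$ if necessary, we get $\kappa(f)\in K^\times$ without changing $\Omega(f)$.

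If now $L_f^*(1)\in KL_f^*(j)$, then \eqref{Om} would give $\kappa(f)\in K\Omega(f)$. This forces $\Omega(f)\in K^\times$, a contradiction.
\end{proof}

This argument also shows what remains undecided. Suppose that $f$ has coefficients in $K$ and $\kappa(f)\ne0$. Since $L^*_{f_0}(3)\neq0$, its odd critical values lie on a single $K$-line if and only if $\Omega(f)\in K$. In the class of $f_0$ we have $\Omega(f)=\pm n!\,L(f_0,n+1)$. This number is expected to be transcendental, but we do not prove that it is.

\subsection{Forms with complex multiplication}
Let $f_0$ be as in part 2 of Th.~\ref{D}. Let $\varpi$ be a non-zero period of a holomorphic differential on an elliptic curve, both defined over $\Qb$, the curve having complex multiplication by the same field as $f_0$. We normalise $\|f_0\|^2$ as $\int|f_0|^2y^ndx\,dy$ divided by the index of $\G_0(N)$. We use three known results.
\begin{enumerate}
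\item[(i)] For $1\le j\le n+1$ we have $L^*_{f_0}(j)=e_j(\varpi/\pi)^{n+1}$ with $e_j\in\Qb$ \cite{Da,Sh1}. Moreover, $\|f_0\|^2$ is an algebraic multiple of the product of any two non-zero critical values $L^*_{f_0}(j)$ of opposite parity (\cite{Sh2}, Th.~1).
\item[(ii)] There is a harmonic weak Maass form $\mathcal F=\mathcal F^++\mathcal F^-$ of weight $-n$ for $\G_0(N)$ with $2iy^{-n}\overline{\partial\mathcal F/\partial\bar z}=f_0/\|f_0\|^2$, whose holomorphic part $\mathcal F^+$ has algebraic coefficients. Further, $D^{n+1}\mathcal F^+\in S^!_{n+2}(N)$ (\cite{BOR}, Th.~1.1--1.3 and Prop.~5.1).
\item[(iii)] The numbers $\pi$ and $\varpi$ are algebraically independent (\cite{Ch}, Ch.~7).
\end{enumerate}

\begin{proof}[Proof of Th.~\ref{D}, part 2] Put $f_1=D^{n+1}\mathcal F^+$. The differential equation in (ii) determines the non-holomorphic part:
$$\mathcal F^-(z)=\frac{1}{(2i)^{n+1}\|f_0\|^2}\,\overline{\int_z^{i\infty}f_0(\tau)(\bar z-\tau)^nd\tau}.$$
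As $f_0$ has real coefficients, conjugating the coefficients of $\Phi_{f_0}$ gives $-\iota\Phi_{f_0}$. So, for $\g\in\G_0(N)$,
$$\mathcal F^+|(\g-1)=-\mathcal F^-|(\g-1)=\frac{(\iota\Phi_{f_0})(\infty,\g^{-1}\infty)}{(2i)^{n+1}\|f_0\|^2}.$$
Now $v_{f_1}+C_n\mathcal F^+$ is constant, and $v_{f_1}|(\g-1)=\Phi_{f_1}(\infty,\g^{-1}\infty)$. By (b), $\Phi_{f_1}-\nu\,\iota\Phi_{f_0}$ is a boundary symbol, where
$$\nu=\frac{n!}{(4\pi)^{n+1}\|f_0\|^2}.$$
By Th.~\ref{levelN}, $f_1$ belongs to $f_0$, with $\rho^\pm(f_1)=\pm\nu$.

Since $\rho^\pm(f_0)=1$, the classes of $f_0$ and $f_1$ form a basis of the classes belonging to $f_0$. Write $f=Af_0+Bf_1+D^{n+1}h$, with $(A,B)\ne(0,0)$. Applying $\mathrm{pr}$ and using the uniqueness of $A$ and $B$, we see that both are algebraic.

As $n\ge6$, the points $n-1$ and $n$ lie in the half-plane of absolute convergence of the Euler product of $f_0$. So $e_{n-1}e_n\ne0$, and (i) gives $\nu=\nu_0\pi^{n+1}\varpi^{-2n-2}$ with $\nu_0\in\Qb^\times$. Put
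$$\xi^\pm=A\varpi^{n+1}\pm B\nu_0(\pi/\varpi)^{n+1}.$$
Then \eqref{LN} becomes
$$\pi^{n+1}L_f^*(j)=e_j\xi^\pm+\frac{n!}{2^{n+1}}\left(i^n\kappa_0(f)\delta_{j,1}-\kappa_\infty(f)\delta_{j,n+1}\right).$$
The numbers on the left with odd $j$ span $\Qb\xi^+$ if both defects vanish, and $\Qb\xi^++\Qb$ otherwise. Those with even $j$ span $\Qb\xi^-$.

By (iii), the numbers $1$, $\varpi^{n+1}$ and $(\pi/\varpi)^{n+1}$ are linearly independent over $\Qb$. Hence $1,\xi^+$ are always linearly independent, and $1,\xi^+,\xi^-$ are linearly independent when $AB\ne0$.
\end{proof}

Both alternatives of the theorem occur in every class. Subtracting $D^{n+1}h$, with $h$ as in \eqref{defh}, removes the two defects. Adding $D^{n+1}h'$, for a form $h'\in M^!_{-n}$ with rational coefficients and non-zero constant term, then makes them non-zero.

\end{document}
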